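\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\theoremstyle{remark}
\newtheorem*{notat}{Notation}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\GG}{\mathcal G}
\newcommand{\II}{\mathcal I}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{On the infinite derivatives of Weierstrass-type functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact range of parameters in which Weierstrass's theorem of 1872 holds. For every odd $b\geq 3$, the function $\sum_{n=0}^\infty a^n\cos(b^n\pi x)$ has no finite or infinite derivative at any point if and only if $a\geq a^*(b)$, where $a^*(b)$ is the smallest of the roots of finitely many explicit equations. This closes a gap left by Hardy in 1916. We also find the threshold for the sine series with any real $b>1$, and show that above it no choice of phases produces an infinite derivative. A random version of the construction shows that fractional Brownian motion has points of increase, and infinite derivatives, if and only if its Hurst index exceeds $1/2$.
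\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the existence of infinite derivatives of the Weierstrass function
\begin{equation}\label{eq:W}
W:\R\to\R,\qquad W(x)=\sum_{n=0}^\infty a^n\cos(b^n\pi x),
\end{equation}
and of the more general functions
\begin{equation}\label{eq:f}
f(x)=\sum_{n=0}^\infty a^n\sin(b^nx+\theta_n),
\end{equation}
where $0<a<1$, $b>1$ and $\theta_n\in\R$. In 1872, Weierstrass \cite{W} proved that if $b$ is an odd integer and $ab>1+3\pi/2$, then $W$ has no derivative, finite or infinite, at any point. Bromwich \cite{Br} weakened the inequality to $ab>1+3\pi(1-a)/2$.

In 1916, Hardy \cite{Ha} found the exact condition for the absence of a \emph{finite} derivative, which is $ab\geq1$. He also showed that this is not the right condition for the original statement. If $ab\geq1$ and $a(b+1)<2$, then $\sum a^n\sin b^nx$ has derivative $+\infty$ at $0$, and so $W$ has infinite derivatives when $b\equiv1\pmod 4$. In the other direction, Hata \cite{Ht} excluded infinite derivatives of $W$ for real $b$ with $ab>\Lambda$, where
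\begin{equation}\label{eq:Lambda}
\Lambda=1+\frac1\kappa=5.6033\ldots,\qquad \kappa=-\min_{t>0}\frac{\sin t}{t}.
\end{equation}
An account of these and other sufficient conditions is given in \cite[Chapter~3]{JP}. To our knowledge, the exact condition has not been found for any $b$, although the dimension of the graphs is by now well understood (see \cite{S,RS,Pre}). For the self-affine functions of Okamoto, the analogous problem was solved by Allaart \cite{A}.

We solve the problem for all odd $b$, that is, for the whole family considered by Weierstrass.

\begin{thm}\label{thm:main}
Let $b\geq3$ be an odd integer. Put $\beta=0$ if $b\equiv1\pmod4$ and $\beta=\pi/(b+1)$ if $b\equiv3\pmod4$. For integers $0\leq j\leq(b+1)/4$ let $t_j=3\pi/2-2\pi j/b-\beta$ and
\[
E_j(a)=\sum_{k=0}^\infty\frac{\sin(b^{-k}t_j+(-1)^k\beta)-(-1)^k\sin\beta}{a^k}-\frac a{1-a}+\frac{a\sin\beta}{1+a}.
\]
Each $E_j$ has exactly one zero in $(1/b,1)$. Let $a^*(b)$ be the smallest of these zeros.
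\begin{itemize}
\item[\rm(a)] If $1/b<a<a^*(b)$, then $W'(\beta/\pi-1/2)=+\infty$.
\item[\rm(b)] If $a^*(b)\leq a<1$, then $W$ has no points of increase or decrease, and no finite or infinite derivative at any point.
\end{itemize}
\end{thm}

Points of increase and decrease are defined in Section~\ref{sec:prelim}.

\begin{rem}
Numerically, $a^*(3)\approx0.626$, $a^*(5)\approx0.569$ and $a^*(7)\approx0.428$. Bromwich's condition requires $a$ to exceed about $0.741$, $0.588$ and $0.488$, respectively. These values are not used in the proofs.
\end{rem}

For the sine series we find the threshold for every real $b$. It turns out that zero phases are the most favourable ones.

\begin{thm}\label{thm:real}
For real $b>1$ and $a\in(1/b,1)$ let
\[
S_a(t)=\sum_{k\in\Z}a^k\sin b^kt,\qquad s(b)=\sup\{a: S_a(t)>0\text{ for all }t\in[1,b]\}.
\]
Then $1/b<s(b)<1$ and the following hold.
\begin{itemize}
\item[\rm(a)] If $a<s(b)$, then $S_a>0$ on $(0,\infty)$ and $\sum_{n=0}^\infty a^n\sin b^nx$ has derivative $+\infty$ at $0$.
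\item[\rm(b)] If $a>s(b)$, then for every sequence $\theta_n$ the function \eqref{eq:f} has no points of increase or decrease, and no finite or infinite derivative at any point.
\end{itemize}
\end{thm}

The next theorem covers large $b$, and also the rapidly growing frequencies studied by Bara\'nski in \cite{B}.

\begin{thm}\label{thm:rapid}
Let $f(x)=\sum_{n=1}^\infty a_n\sin(b_nx+\theta_n)$, where $a_n,b_n>0$, and let $d_n=a_1b_1+\cdots+a_nb_n$.
\begin{itemize}
\item[\rm(a)] For every $c\in(1,\Lambda)$ there exist $0<\eta<q<1$ with the following property. If $d_n\to\infty$, and $a_{n+1}\leq\eta a_n$, $b_{n+1}\geq b_n/\eta$, $d_{n+1}\leq cd_n$ for large $n$, then
\[
\dim_H\{x:f'(x)=+\infty\}\geq1-\limsup_{n\to\infty}\frac{n\log(1/q)}{\log b_n}>0.
\]
In particular, this dimension equals $1$ if also $b_{n+1}/b_n\to\infty$.
\item[\rm(b)] If $a_{n+1}/a_n\to0$, $b_n\to\infty$ and $\limsup d_{n+1}/d_n>\Lambda$, then $f$ has no points of increase or decrease.
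\end{itemize}
\end{thm}

Dvoretzky, Erd\H os and Kakutani \cite{DEK} proved that Brownian motion has no points of increase. By writing fractional Brownian motion as a random Weierstrass-type series, we show that their theorem is the borderline case.

\begin{thm}\label{thm:fbm}
Let $B$ be a fractional Brownian motion of index $H\in(0,1)$. If $H\leq1/2$, then almost surely $B$ has no points of increase. If $H>1/2$, then almost surely
\[
\dim_H\{x\in[0,1]:B'(x)=+\infty\}\geq2H-1.
\]
\end{thm}

We note two consequences of the deterministic results.

\begin{cor}
Let $b\geq3$ be odd and $0<a<1$. Then $W$ has no finite or infinite derivative at any point if and only if $a\geq a^*(b)$. For $1/b\leq a<a^*(b)$, each of the values $\pm\infty$ is the derivative of $W$ on a dense set.
\end{cor}
\begin{proof}
For $ab<1$ the function $W$ is $C^1$. Let $x_0=\beta/\pi-1/2$. For $ab=1$, every term of \eqref{eq:W} has derivative $\pi\cos\beta>0$ at $x_0$ (see \eqref{eq:T}). Hence the difference quotient with step $b^{-n-1}<|h|\leq b^{-n}$ equals $n\pi\cos\beta+O(1)$, and $W'(x_0)=+\infty$. For $ab>1$ we use Theorem~\ref{thm:main}. Finally, $W(x+1)=-W(x)$, and a translation by $2m/b^n$ with $m\in\Z$ changes $W$ by a smooth function.
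\end{proof}

\begin{cor}\label{cor:large}
For every $c\in(1,\Lambda)$ there is $C>0$ such that for all large real $b$, all $a\in[1/b,c/b]$ and all phases, the function \eqref{eq:f} has derivative $+\infty$ on a set of Hausdorff dimension at least $1-C/\log b$. Moreover, $b\,a^*(b)\to\Lambda$ and $b\,s(b)\to\Lambda$ as $b\to\infty$. In particular, Hata's constant is optimal.
\end{cor}
\begin{proof}
Here $d_{n+1}/d_n\to ab$, so the first assertion follows from Theorem~\ref{thm:rapid}(a), applied with a slightly larger $c$. It implies that $a^*(b),s(b)\geq c/b$ for large $b$. Theorems~\ref{thm:main}(a) and~\ref{thm:real}(b) give $a^*(b)\leq s(b)$. Now let $a=c'/b$ for a fixed $c'>\Lambda$, and let $t_*=4.49\ldots$ be the point where the minimum in \eqref{eq:Lambda} is attained. Then
\[
S_a(t_*)\leq\frac{t_*}{c'-1}-\kappa t_*+\frac a{1-a}<0
\]
for large $b$, so $s(b)\leq c'/b$ by Theorem~\ref{thm:real}(a).
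\end{proof}

\begin{rem}
Some cases are not settled here. For the cosine series with $b$ other than an odd integer, we obtain only the bounds of Theorem~\ref{thm:real}(b) and Corollary~\ref{cor:large}, which agree asymptotically. We do not decide the endpoint $a=s(b)$ in Theorem~\ref{thm:real}, nor the exact dimension in Theorem~\ref{thm:fbm}.
\end{rem}

Our starting point is the method used by Bara\'nski \cite{B}, after Mauldin and Williams \cite{MW}, to compute dimensions of graphs. One restricts the series to a Cantor set on which all its terms increase. There the slopes of the first $n$ terms add up, without cancellation, to a quantity of order $d_n$, which is compared with the size of the tail. The restriction costs a constant factor in each generation, which is negligible when consecutive frequencies are far apart. An infinite derivative appears when the slope wins this comparison at \emph{every} scale. This leads to Theorem~\ref{thm:rapid} and, with a random Cantor set, to Theorem~\ref{thm:fbm}. For the exact thresholds we also have to find the best point of the Cantor set, and to prove that no other real number does better. The best point has period one or two. A period-two orbit plays a similar role in \cite{A}, where exact self-affinity reduces the question to expansions in non-integer bases. In our case the low frequencies distort each small copy of the graph, and the distortion is controlled by Lemma~\ref{lem:greedy}.

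Section~\ref{sec:prelim} collects definitions and quoted results, and Section~\ref{sec:lem} contains the lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:odd}, Theorems~\ref{thm:real} and~\ref{thm:rapid} in Section~\ref{sec:phases}, and Theorem~\ref{thm:fbm} in Section~\ref{sec:fbm}.

\section{Preliminaries}\label{sec:prelim}

\begin{defn}
A point $x$ is a \emph{point of increase} of $f:\R\to\R$ if there is $r>0$ such that
\begin{equation}\label{eq:incr}
f(y)\leq f(x)\leq f(y')\qquad\text{whenever}\quad x-r\leq y\leq x\leq y'\leq x+r.
\end{equation}
A \emph{point of decrease} of $f$ is a point of increase of $-f$. We write $f'(x)=+\infty$ if $(f(x+h)-f(x))/h\to+\infty$ as $h\to0$ from both sides. In this case $x$ is a point of increase.
\end{defn}

The Hausdorff dimension is denoted by $\dim_H$. We use two standard lower bounds, see \cite[Chapter~4]{F}.

\begin{lem}\label{lem:mass}
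Let $\mu$ be a finite non-zero Borel measure on a compact set $A\subset\R$. If $\mu(J)\leq|J|^s$ for all short intervals $J$, or if the energy $I_s(\mu)=\iint|x-y|^{-s}d\mu(x)d\mu(y)$ is finite, then $\dim_HA\geq s$.
\end{lem}

\begin{defn}
A \emph{fractional Brownian motion} of index $H$ is a continuous centred Gaussian process $B$ on $\R$ with $B(0)=0$ and $\EE(B(t)-B(s))^2=|t-s|^{2H}$. Its paths are almost surely locally H\"older with every exponent smaller than $H$.
\end{defn}

The following facts are needed only in Section~\ref{sec:fbm}. The first three are forms of the Slepian inequality, the Sudakov--Fernique inequality and the Cameron--Martin formula (see \cite{AT,L}). The last one is a theorem of Molchan \cite{Mo}.

\begin{lem}\label{lem:gauss}
Let $Z$, $Z'$ be centred Gaussian processes on a countable set.
\begin{itemize}
\item[\rm(a)] Let $A_i=\{Z_t\geq\varphi(t)\text{ for all }t\in J_i\}$, where $J_1,J_2$ are disjoint and $\varphi$ is a real function. If $\EE Z_sZ_t\geq0$ for $s\in J_1$, $t\in J_2$, then $\PP(A_1\cap A_2)\geq\PP(A_1)\PP(A_2)$. If these covariances are non-positive, the opposite inequality holds.
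\item[\rm(b)] If $\EE(Z_t-Z_s)^2\leq\EE(Z'_t-Z'_s)^2$ for all $s,t$, then $\EE\sup Z\leq\EE\sup Z'$.
\item[\rm(c)] If $\zeta$ is centred and jointly Gaussian with $Z$, then the law of $Z$ under $e^{\zeta-\Var\zeta/2}d\PP$ is the law of $(Z_t+\EE Z_t\zeta)_t$ under $\PP$.
\item[\rm(d)] $\PP(\max_{[0,t]}B\leq1)=t^{H-1+o(1)}$ as $t\to\infty$.
\end{itemize}
\end{lem}

We apply (a)--(c) to continuous processes by restricting them to rational times.

\begin{notat}
For real numbers, $x\equiv y$ means $x-y\in2\pi\Z$, and $\|x\|=\dist(x,2\pi\Z)$. The letter $C$ denotes positive constants, which may change from line to line. From now on $1/b<a<1$, and $\alpha=-\log a/\log b\in(0,1)$. Splitting the sum where $b^k|t|$ passes $1$, we get
\begin{equation}\label{eq:holder}
\sum_{k\in\Z}a^k\min(2,b^k|t|)\leq C|t|^\alpha.
\end{equation}
In particular, the two-sided trigonometric series below converge locally uniformly.
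\end{notat}

\section{Lemmas}\label{sec:lem}

The first lemma uses the standard localization in frequency (see e.g. \cite{J}).

\begin{lem}\label{lem:local}
Let $f$ be given by \eqref{eq:f}, let $x\in\R$ and put $F_n(t)=a^{-n}(f(x+b^{-n}t)-f(x))$. Then for some $t\in\R$ the means $\frac1N\sum_{n=1}^N|F_n(t)|$ do not tend to $0$. In particular, $f$ has no finite derivative at $x$.
\end{lem}
\begin{proof}
With $\omega_n=b^nx+\theta_n$ we have
\begin{equation}\label{eq:Fn}
F_n(t)=\sum_{k\geq-n}a^k\big(\sin(\omega_{n+k}+b^kt)-\sin\omega_{n+k}\big),
\end{equation}
so $|F_n(t)|\leq C|t|^\alpha$. Take a Schwartz function $\psi$ such that $\hat\psi(\xi)=\int\psi(t)e^{i\xi t}dt$ is supported in $(1/b,b)$ and $\hat\psi(1)=1$. Then $\int F_n\psi=e^{i\omega_n}/(2i)$, so $\int|F_n||\psi|\geq1/2$ for all $n$. The first assertion follows by dominated convergence. If $f'(x)$ were finite, we would have $F_n(t)=O((ab)^{-n})$ for every $t$.
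\end{proof}

In the rest of this section and in the next one, $b\geq3$ is odd and $\beta$, $t_j$ are as in Theorem~\ref{thm:main}. Let $Tx=bx+(b+1)\beta$, so that $Tx=bx$ or $Tx=bx+\pi$. In both cases
\begin{equation}\label{eq:T}
T(\pm\pi/2)\equiv\pm\pi/2,\qquad T(\pm\beta)\equiv\mp\beta,\qquad T(-x)\equiv-Tx,\qquad T(x+\pi)\equiv Tx+\pi.
\end{equation}
Hence $W(x)=f(\pi x+\pi/2)$, where
\[
f(x)=\sum_{n=0}^\infty a^n\sin T^nx,\qquad f(-x)=f(x+\pi)=-f(x),\qquad f(\beta)=\frac{\sin\beta}{1+a}.
\]
Let $\GG=3\pi/2+(2\pi/b)\Z$. This is the set of $u$ with $Tu\equiv3\pi/2$, and it is invariant under $u\mapsto\pi-u$. For all $u\in\R$,
\begin{equation}\label{eq:grid}
f(u)\geq\sin u-\frac a{1-a},\qquad\text{with equality for }u\in\GG.
\end{equation}
The numbers $u_j=t_j+\beta$ are exactly the points of $\GG$ in $[\pi-\pi/(2b),3\pi/2]$.

For $\sigma=\pm1$, $k\in\Z$ and $t\in\R$ put
\[
\Delta_k^\sigma(t)=\sin(b^kt+(-1)^k\sigma\beta)-\sin((-1)^k\sigma\beta),\qquad\Phi_\sigma(t)=\sum_{k\in\Z}a^k\Delta^\sigma_k(t).
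\]
The terms with $k\geq0$ add up to $f(\sigma\beta+t)-f(\sigma\beta)$, so $E_j(a)=\Phi_+(t_j)$ by \eqref{eq:grid}. Directly from the definition,
\begin{equation}\label{eq:scale}
\Phi_\sigma(t)=a\,\Phi_{-\sigma}(bt),\qquad\Phi_\sigma(-t)=-\Phi_{-\sigma}(t).
\end{equation}

The next lemma says that the low frequencies contribute most along the periodic orbit of $\beta$.

\begin{lem}\label{lem:greedy}
Let $0<t\leq3\pi/2-\beta$.
\begin{itemize}
\item[\rm(a)] For $k\geq1$ we have $a^{-k}\Delta^+_{-k}(t)\geq0.45\,t\,(ab)^{-k}$.
\item[\rm(b)] If $n\geq1$, $T^ny\equiv\beta$ and $y'=y+b^{-n}t$, then $f(y')-f(y)<a^n\Phi_+(t)$.
\end{itemize}
\end{lem}
\begin{proof}
Define $R:[0,\pi]\to[0,\pi/b]$ by $R(r)=r/b$ if $\beta=0$ and $R(r)=(\pi-r)/b$ if $\beta>0$. Let $\rho=\beta+t/2\in(0,\pi)$. Since $R(\beta)=\beta$, we have $R^k(\rho)=|(-1)^k\beta+t/(2b^k)|$. Hence, for $k\geq1$,
\[
a^{-k}\Delta^+_{-k}(t)=w_k\cos R^k(\rho),\qquad\text{where}\quad w_k=2a^{-k}\sin\frac t{2b^k}.
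\]
As $t/(2b)\leq\pi/4$, we have $0.9\,t(ab)^{-k}\leq w_k\leq t(ab)^{-k}$. This gives (a), because $R^k(\rho)\leq\pi/3$. It also gives
\begin{equation}\label{eq:w}
0<w_i\leq\tfrac65w_k\qquad\text{for }i\geq k.
\end{equation}

We claim that for any weights satisfying \eqref{eq:w} and any $\omega_0,\ldots,\omega_n$ with $T\omega_k\equiv\omega_{k-1}$,
\begin{equation}\label{eq:greedy}
\sum_{k=1}^nw_k\cos\omega_k\leq\sum_{k=1}^nw_k\cos R^k(\|\omega_0\|).
\end{equation}
If $\beta=0$, this follows from $\|\omega_k\|\geq\|\omega_0\|/b^k$. If $\beta>0$, we use induction on $n$, starting from the empty sum. Let $r=\|\omega_1\|$ and $r_0=R(\|\omega_0\|)$. By the inductive hypothesis, the left side of \eqref{eq:greedy} is at most $w_1\cos r+V(r)$, where
\[
V(r)=\sum_{k=2}^nw_k\cos R^{k-1}(r),\qquad|V'|\leq\sin\frac\pi b\,\sum_{k=2}^n\frac{w_k}{b^{k-1}}\leq\frac35w_1\sin\frac\pi b.
\]
The right side equals $w_1\cos r_0+V(r_0)$, so we may assume $r\neq r_0$. Since $br\equiv\pi\pm\|\omega_0\|$, we then have $r\geq(\pi+\|\omega_0\|)/b$. Thus $r>r_0$ and $\pi/b\leq(r+r_0)/2\leq\pi-\pi/b$, so
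\[
\cos r_0-\cos r=2\sin\frac{r+r_0}2\sin\frac{r-r_0}2\geq\frac2\pi(r-r_0)\sin\frac\pi b.
\]
As $2/\pi>3/5$, this proves \eqref{eq:greedy}.

To obtain (b), take $\omega_k=T^{n-k}((y+y')/2)$. Then $\|\omega_0\|=\rho$, and
\[
a^{-n}(f(y')-f(y))=\sum_{k=1}^nw_k\cos\omega_k+\sum_{k\geq0}a^k\Delta_k^+(t)\leq\sum_{k\geq-n}a^k\Delta^+_k(t)<\Phi_+(t),
\]
where the last inequality follows from (a).
\end{proof}

\begin{lem}\label{lem:zero}
Each $E_j$ is continuous on $(1/b,1)$ and decreases strictly from $+\infty$ to $-\infty$.
\end{lem}
\begin{proof}
We have $E_j(a)=\sum_ka^k\Delta_k^+(t_j)$. For $k\leq-1$ the coefficients are at least $0.45\,t_jb^k$, by Lemma~\ref{lem:greedy}(a). For $k\geq1$ they are at most $-1+\sin\beta<0$, because $u_j\in\GG$.
\end{proof}

The last lemma reduces the positivity of $\Phi_\pm$ to finitely many inequalities.

\begin{lem}\label{lem:grid}
Suppose that $(ab^2-1)\sin(\pi/b)\geq\pi$. Let $P$ be a $C^2$ function with $P''\leq1/(ab^2-1)$. Then on each interval between consecutive points of $\GG$, the function $P+f$ attains its minimum at an endpoint.
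\end{lem}
\begin{proof}
Let $\lambda=1/(2(ab^2-1))$, and let $Q$ be the $2\pi$-periodic function equal to $s(2\pi-s)$ on $[0,2\pi]$. We first show that
\[
\chi(s)=1-\cos s+a\lambda Q(bs)-\lambda Q(s)\geq0.
\]
Between consecutive points of $(2\pi/b)\Z$ we have $\chi''=\cos s-1\leq0$, so it is enough to consider $s=2\pi i/b$ with $0\leq i<b$. Clearly $\chi(0)=0$. For $i\geq1$ we have $Q(bs)=0$, and the inequality $\sin x\geq x(\pi-x)/\pi$ on $[0,\pi]$ gives
\[
1-\cos s=2\sin^2\frac s2\geq\frac{\sin(\pi/b)}{2\pi}Q(s)\geq\lambda Q(s).
\]
Summing $a^k\chi(b^ks)$ over $k\geq0$, we get $\sum_{k\geq0}a^k(1-\cos b^ks)\geq\lambda Q(s)$.

Now let $u=u'+s/b$, where $u'\in\GG$ and $0\leq s\leq2\pi$. Then $\sin T^{k+1}u=-\cos b^ks$ for $k\geq0$, so
\[
P(u)+f(u)\geq P(u)+\sin u-\frac a{1-a}+a\lambda Q(s),
\]
with equality for $s=0$ and $s=2\pi$. The right side is concave in $u$, since its second derivative is at most $2\lambda+1-2ab^2\lambda=0$.
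\end{proof}

\section{Odd integer base}\label{sec:odd}

By Lemma~\ref{lem:zero}, we have $a<a^*(b)$ if and only if $E_j(a)>0$ for all $j$.

\begin{prop}\label{prop:no}
If $E_j(a)\leq0$ for some $j$, then $f$ has no points of increase or decrease.
\end{prop}
\begin{proof}
Since $f(x+\pi)=-f(x)$, it suffices to consider a point of increase $x$. If $T^nx\in[\beta,u_j]+2\pi\Z$, then there are $y\leq x\leq y'=y+b^{-n}t_j$ with $T^ny\equiv\beta$, and Lemma~\ref{lem:greedy}(b) gives $f(y')<f(y)$. By \eqref{eq:incr}, this happens for only finitely many $n$. As $f$ is odd, $-x$ is also a point of increase. Therefore
\begin{equation}\label{eq:hole}
\|T^nx\|\notin[\beta,u_j]\qquad\text{for large }n.
\end{equation}
If $\beta=0$, then $j\leq(b-1)/4$ and $u_j>\pi$, so \eqref{eq:hole} is impossible.

Let $\beta>0$. Then $u_j\geq\pi-\pi/(2b)>\pi-\beta$. By \eqref{eq:hole}, for large $n$ we can write $b^nx\in r_n+\pi\Z$ with $|r_n|<\beta$. The number $br_n-r_{n+1}$ lies in $\pi\Z$ and has modulus smaller than $(b+1)\beta=\pi$. Hence $r_{n+1}=br_n$ for large $n$, which forces $r_n=0$. For such an $n$, as $h\to0$,
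\[
f(x+h)-f(x)=\pm a^ng(b^nh)+O(h),\qquad\text{where}\quad g(h)=\sum_{k\in\Z}(-a)^k\sin b^kh.
\]
The function $g$ is odd. It is not identically zero, because $f-g$ is smooth and $f$ is not. Since $g(h/b)=-ag(h)$ and $ab>1$, the quotient $g(h)/h$ is unbounded above and below as $h\to0^+$. This contradicts \eqref{eq:incr}.
\end{proof}

\begin{prop}\label{prop:yes}
If $E_j(a)>0$ for all $j$, then $f'(\beta)=+\infty$.
\end{prop}
\begin{proof}
It is enough to prove that
\begin{equation}\label{eq:pos}
\Phi_+>0\quad\text{and}\quad\Phi_->0\qquad\text{on }(0,\infty).
\end{equation}
Indeed, \eqref{eq:pos} and \eqref{eq:scale} give $\Phi_+(h)/h\geq C^{-1}|h|^{\alpha-1}$ for $h\neq0$, while $f(\beta+h)-f(\beta)=\Phi_+(h)+O(h)$.

Write
\[
\Psi_\sigma(u)=\Phi_\sigma(u-\sigma\beta)=P_\sigma(u)+f(u)-f(\sigma\beta),\qquad P_\sigma(u)=\sum_{k\geq1}a^{-k}\Delta^\sigma_{-k}(u-\sigma\beta).
\]
Then $|P_\sigma''|\leq1/(ab^2-1)$, and $\Psi_+(u_j)=E_j(a)>0$. Let $v_\sigma=(3\pi/2+\sigma(b+1)\beta)/b$. Explicitly,
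\[
v_\pm=\frac{3\pi}{2b}\quad\text{if }\beta=0,\qquad v_+=\frac{5\pi}{2b},\quad v_-=\frac\pi{2b}\quad\text{if }\beta>0.
\]
In both cases $v_\pm\in\GG$, and $v_+$ is the smallest point of $\GG$ greater than $\pi/(2b)$. The numbers $(3\pi/2-(-1)^k\sigma\beta)/b^k$, $k\in\Z$, divide $(0,\infty)$ into intervals. Applying \eqref{eq:scale} to each of them, we see that \eqref{eq:pos} follows from
\begin{equation}\label{eq:pos2}
\Psi_\sigma>0\quad\text{on }[v_\sigma,3\pi/2],\qquad\sigma=\pm1.
\end{equation}
By \eqref{eq:scale} we also have
\begin{equation}\label{eq:end}
\Psi_\sigma(v_\sigma)=a\Psi_{-\sigma}(u_0).
\end{equation}
Moreover,
\begin{equation}\label{eq:dom}
\Psi_\sigma(u)\geq\Psi_\sigma(v_\sigma)\qquad\text{if }v_\sigma\leq u\leq\pi-v_\sigma.
\end{equation}
To see this, note that $f(u)\geq f(v_\sigma)$ by \eqref{eq:grid}. The $k$-th term of $P_\sigma(u)-P_\sigma(v_\sigma)$ has the form $2a^{-k}\sin((u-v_\sigma)/(2b^k))\cos m_k$, where $|m_k|\leq\beta+(\pi/2+\beta)/b\leq\pi/2$, so it is non-negative.

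We consider three cases. The hypothesis on $E_j$ is needed only in the first one.

\smallskip
\emph{Case 1: $b\geq5$ and $ab\geq4/3$, or $b=3$ and $a\geq0.52$.}
The quantity $(ab^2-1)\sin(\pi/b)$ is at least $(4/3-1/5)\cdot5\sin(\pi/5)>3.3$ or $3.68\sin(\pi/3)>3.18$, respectively. By Lemma~\ref{lem:grid}, it suffices to check \eqref{eq:pos2} at points $u\in\GG$. If such a point is not one of the $u_j$, then $\pi-u$ is a point of $\GG$ greater than $\pi/(2b)$. Hence $\pi-u\geq v_+\geq v_\sigma$, and $\Psi_\sigma(u)\geq a\Psi_{-\sigma}(u_0)$ by \eqref{eq:end} and \eqref{eq:dom}. It thus remains to show that $\Psi_-(u_j)>0$ for all $j$.

If $\beta=0$, then $\Psi_-=\Psi_+$. If $b=3$, then $j\in\{0,1\}$ and $u_1=v_+=\pi-v_-$, so
\[
a\Psi_-(u_0)=\Psi_+(u_1)>0,\qquad\Psi_-(u_1)\geq a\Psi_+(u_0)>0.
\]
Finally, let $\beta>0$ and $b\geq7$. We show that $\Psi_->\Psi_+$ on $[0,3\pi/2]$. Put $c_k=(-1)^k\beta-\beta/b^k$, so that $|c_k|\leq\pi/b$ for $k\geq1$. Since $P_-(u)=-P_+(-u)$,
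\begin{align*}
\Psi_-(u)-\Psi_+(u)&=2f(\beta)-2P_+(0)+2\sum_{k\geq1}a^{-k}\sin c_k\,\big(1-\cos(u/b^k)\big)\\
&\geq\frac{2\sin\beta}{1+a}+\frac{2\beta\cos(\pi/b)}{ab-1}-\frac\pi b\,\frac{u^2}{ab^2-1}\\
&\geq\frac\pi b\left(\frac{1.7}{1+a}+\frac{1.57}{ab-1}-\frac{22.3}{ab^2-1}\right).
\end{align*}
Here we used $\beta\geq7\pi/(8b)$, $\sin\beta\geq0.974\beta$ and $\cos(\pi/b)\geq0.9$. Let $z=ab-1/7$. Then $ab-1<z$ and $ab^2-1\geq7z$. Since $ab\geq4/3$, also $1+a\leq1+ab/7\leq z$. So the last bracket is at least $(3.27-22.3/7)/z>0$.

\smallskip
\emph{Case 2: $b\geq5$ and $ab<4/3$.}
By \eqref{eq:scale}, it suffices to check \eqref{eq:pos} for $\pi/b<t\leq\pi$. Since $\beta+\pi/b\leq\pi/3$, we have $\Delta^\sigma_{-k}(t)\geq t/(2b^k)$ for $k\geq1$. So the terms of $\Phi_\sigma(t)$ with negative indices add up to at least $t/(2(ab-1))>1.5t$. As $\sin\beta<0.4$,
\[
\Delta_0^\sigma(t)=2\sin(t/2)\cos(\sigma\beta+t/2)\geq-0.4t.
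\]
The remaining terms add up to at least $-1.4a/(1-a)\geq-0.82t$, because $a<4t/(3\pi)$ and $a<4/15$. Hence $\Phi_\sigma(t)>0$.

\smallskip
\emph{Case 3: $b=3$ and $a<0.52$.}
Here $\beta=\pi/4$. The function $a/(1-a)+\sin\beta/(1+a)$ increases with $a$ and is smaller than $1.55$ at $a=0.52$. Lemma~\ref{lem:greedy}(a) and \eqref{eq:grid} therefore give, for $\pi/2\leq u\leq3\pi/2$,
\[
\Psi_+(u)\geq0.8(u-\pi/4)+\sin u-1.55.
\]
The right side attains its minimum either at $u=\pi/2$ or at $u=\pi+\arccos0.8$, where it exceeds $0.07$ and $0.24$, respectively. So $\Psi_+>0$ on $[\pi/2,3\pi/2]$. For $\pi/6\leq u\leq5\pi/6$ we have $\Psi_-(u)\geq a\Psi_+(u_0)>0$ by \eqref{eq:end} and \eqref{eq:dom}. For $5\pi/6\leq u\leq3\pi/2$ we have $a\Psi_-(u)=\Psi_+((u+\pi)/3)>0$ by \eqref{eq:scale}. This proves \eqref{eq:pos2}.
\end{proof}

Theorem~\ref{thm:main} follows from Propositions~\ref{prop:no}--\ref{prop:yes} and Lemmas~\ref{lem:local} and~\ref{lem:zero}.

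\section{Arbitrary phases}\label{sec:phases}

Now $b>1$ is real. Since $S_a(t)=aS_a(bt)$, positivity of $S_a$ on $[1,b]$ and on $(0,\infty)$ are equivalent. Moreover, $S_a$ always takes some positive values on $(0,\infty)$, because
\begin{equation}\label{eq:laplace}
\int_0^\infty S_a(t)e^{-t}dt=\sum_{k\in\Z}\frac{a^kb^k}{1+b^{2k}}>0.
\end{equation}

\begin{prop}\label{prop:S}
We have $1/b<s(b)<1$. If $a<s(b)$, then $S_a>0$ on $(0,\infty)$. If $a>s(b)$, then $S_a$ takes both signs on $(0,\infty)$.
\end{prop}
\begin{proof}
Let $1/b<a'<a$ and write $a'=ab^{-\gamma}$, so that $0<\gamma<1-\alpha$. For $t,\xi>0$,
\[
\int_0^\infty\big(|t-u|^{\gamma-1}-(t+u)^{\gamma-1}\big)\sin\xi u\,du=2\Gamma(\gamma)\cos(\pi\gamma/2)\,\xi^{-\gamma}\sin\xi t.
\]
The kernel is positive, and it is $O(u^{\gamma-2})$ as $u\to\infty$. By \eqref{eq:holder}, we can integrate $S_a$ against it term by term, and the result is a positive multiple of $S_{a'}(t)$. Hence, by \eqref{eq:laplace}, $S_a\geq0$ on $(0,\infty)$ implies $S_{a'}>0$ there. This proves the last two assertions.

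On $[1,b]$ we have $S_a\geq1/(2(ab-1))-1/(1-a)$, so $s(b)>1/b$.

To show that $s(b)<1$, fix a smooth $\psi\geq0$ supported in $(0,1)$ with $\int\psi=1$, and let $g(t)=\sum_{i=1}^N\sin b^it$. We claim that, uniformly in $N$ and in $a$ close to $1$,
\begin{equation}\label{eq:moments}
\int S_a\psi=O(1),\qquad\int S_ag\psi=\frac12\sum_{i=1}^Na^i+O(1),\qquad\int S_ag^2\psi=O(N).
\end{equation}
The part of $S_a$ with $k<0$ is uniformly bounded in $C^1[0,1]$. Also $|\hat\psi(\xi)|\leq C(1+|\xi|)^{-2}$, and $|b^k-b^i|\geq C^{-1}b^{\max(k,i)}$ for $k\neq i$. This gives the first two estimates, as well as $\int g^2\psi=O(N)$. For the third one, it remains to bound the sum of $|\hat\psi(b^k\pm b^i\pm b^j)|$ over $k\geq0$ and $1\leq i,j\leq N$. Order the three indices as $m_1\geq m_2\geq m_3$. If $b^{m_1-m_2}\geq4$, then the frequency has modulus at least $b^{m_1}/2$, and such terms contribute $O(1)$ in total. Since $m_2\leq N$, there are $O(N)$ remaining pairs $(m_1,m_2)$. For each of them the sum over $m_3$ is $O(1)$, because the numbers $b^m$, $m\geq0$, are $(b-1)$-separated. This proves \eqref{eq:moments}.

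For $0<\varepsilon<1$ we obtain
\[
\int S_a(1-\varepsilon g)^2\psi\leq C-\varepsilon\sum_{i=1}^Na^i+C\varepsilon^2N.
\]
Choose first $\varepsilon$ small and then $N$ large. The right side is then negative for all $a$ close to $1$, so $s(b)<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{thm:real}]
If $a<s(b)$, then Proposition~\ref{prop:S} and scaling give $S_a(h)/h\geq C^{-1}|h|^{\alpha-1}$. Since $\sum_{n\geq0}a^n\sin b^nh=S_a(h)+O(h)$, this proves (a).

Let $a>s(b)$, and suppose that $x$ is a point of increase of the function \eqref{eq:f}. We use the notation of Lemma~\ref{lem:local}. Put $c_n=\cos\omega_n$ for $n\geq0$, $c_n=0$ for $n<0$, and $\bar c_N=\frac1N\sum_{n=1}^Nc_n$. Fix $t>0$. For large $n$ we have $F_n(t)\geq0\geq F_n(-t)$, so by \eqref{eq:Fn},
\[
|F_n(t)|+|F_n(-t)|=2\sum_{k\in\Z}a^kc_{n+k}\sin b^kt.
\]
A shift of the indices by $k$ changes $\bar c_N$ by at most $2|k|/N$, and $\sum_k|k|a^k|\sin b^kt|<\infty$. Hence
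\begin{equation}\label{eq:cesaro}
\frac1N\sum_{n=1}^N\big(|F_n(t)|+|F_n(-t)|\big)=2\bar c_NS_a(t)+o(1).
\end{equation}
The left side is non-negative and $S_a$ takes both signs, so $\bar c_N\to0$. Then \eqref{eq:cesaro} tends to $0$ for every $t>0$, contrary to Lemma~\ref{lem:local}. Points of decrease are excluded by replacing $\theta_n$ with $\theta_n+\pi$, and finite derivatives by Lemma~\ref{lem:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{thm:rapid}]
(a) Since $(c-1)\kappa<1$, we can choose a small $\delta>0$ with
\begin{equation}\label{eq:delta}
\cos2\delta>(c-1)(\kappa+2\delta).
\end{equation}
Let $q=\delta/4$, and take $\eta\leq\delta^2/4$ so small that $\delta/\pi-2\eta\geq q$. Assume that the inequalities in the hypothesis hold for $n\geq n_0$.

We use the Cantor set and the measure from \cite{B}. Consider the intervals
\[
I_{n,j}=\frac{[-\delta,\delta]-\theta_n+2\pi j}{b_n},\qquad j\in\Z.
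\]
Each $I_{n,j}$ with $n\geq n_0$ contains at least $\delta b_{n+1}/(\pi b_n)-2\geq qb_{n+1}/b_n$ intervals $I_{n+1,j'}$. Start with unit mass on $I_{n_0,0}$, and in each generation divide the mass of an interval equally among the intervals of the next generation that it contains. This gives a measure $\mu$ on a Cantor set $\II$, with $\mu(I_{n,j})\leq Cq^{-n}/b_n$. An interval $J$ with $1/b_{n+1}\leq|J|<1/b_n$ meets at most $3|J|b_{n+1}$ intervals of generation $n+1$, so $\mu(J)\leq Cq^{-n}|J|$. By Lemma~\ref{lem:mass}, $\dim_H\II$ satisfies the required bound. This bound is positive because $\eta<q$.

Let $x\in\II$ and let $h\neq0$ be small. Choose $n$ with $b_{n-1}|h|\leq\delta<b_n|h|$. The terms with indices $n_0\leq i<n$ have derivatives at least $a_ib_i\cos2\delta$ between $x$ and $x+h$. For $|\omega|\leq\delta$ and $t\neq0$ we have
\[
\frac{\sin(\omega+t)-\sin\omega}t\geq\frac{\sin t}t-\delta\geq-\kappa-\delta,
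\]
which bounds the $n$-th term. The later terms change the difference quotient by at most $4\eta a_n/|h|\leq\delta a_nb_n$. Consequently,
\[
\frac{f(x+h)-f(x)}h\geq d_{n-1}\cos2\delta-(\kappa+2\delta)a_nb_n-O(1).
\]
Since $a_nb_n\leq(c-1)d_{n-1}$, this tends to $+\infty$ by \eqref{eq:delta}.

(b) Let $x\in\R$. Since $t_*>\pi$, for every $n$ there are $y\leq x\leq y'=y+t_*/b_n$ such that $b_ny+\theta_n\equiv0$ or $b_ny'+\theta_n\equiv0$. In both cases the increment of the $n$-th term equals $-\kappa t_*a_n$, so
\[
f(y')-f(y)\leq t_*a_n\left(\frac{d_{n-1}}{a_nb_n}-\kappa+o(1)\right).
\]
By assumption, this is negative for infinitely many $n$. Thus $x$ is not a point of increase. The same argument applies to $-f$.
\end{proof}

\section{Fractional Brownian motion}\label{sec:fbm}

The case $H=1/2$ of Theorem~\ref{thm:fbm} is the result of \cite{DEK}. The case $H<1/2$ is a short consequence of Molchan's theorem.

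\begin{prop}\label{prop:rough}
If $H<1/2$, then almost surely $B$ has no points of increase.
\end{prop}
\begin{proof}
Fix $r>0$, and take $H'<H$ with $2H'(1-H)/H>1$. Let $A_N$ be the event that for some $j\in\{0,\ldots,N\}$,
\[
\pm\big(B(j/N\pm t)-B(j/N)\big)\geq-N^{-H'}\qquad\text{for both signs and all }t\in[0,r/2].
\]
If \eqref{eq:incr} holds for $B$ at some $x\in[0,1]$, then by H\"older continuity $A_N$ occurs for all large $N$. For $s,t>0$, the covariance of $B(t)$ and $-B(-s)$ equals $((s+t)^{2H}-s^{2H}-t^{2H})/2\leq0$. By Lemma~\ref{lem:gauss}(a),(d) and scaling,
\[
\PP(A_N)\leq(N+1)N^{-2H'(1-H)/H+o(1)}\to0.
\]
It remains to take a union over rational $r$ and integer translates of $[0,1]$.
\end{proof}

From now on $1/2<\gamma<H$, and $M$ is a large number with $M^{H-\gamma}\geq2$. Constants do not depend on $M$ unless this is indicated. Let $\mathcal W$ be a white noise on $\R\times[1,M]$, and put
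\[
\xi(t)=\int\one_{|y-t|\leq r/2}\,r^{H-2}\,d\mathcal W(y,r),\qquad Y(t)=\int_0^t\xi(s)\,ds.
\]
The process $\xi$ is stationary, with covariance
\[
K(t)=\int_1^M(r-|t|)^+r^{2H-4}dr.
\]
We have $0\leq K\leq C$, and $K(t)=0$ for $|t|\geq M$. Since $K$ is Lipschitz, we can take $\xi$ continuous. Moreover, $\int K\leq CM^{2H-1}$, and $K(t)\geq C^{-1}M^{2H-2}$ for $|t|\leq M/4$. Therefore
\begin{equation}\label{eq:var}
\Var Y(t)\leq CM^{2H-1}|t|,\qquad\Var Y(kM)\geq C^{-1}kM^{2H}\quad(k=1,2,\ldots).
\end{equation}
Comparing $Y$ with Brownian motion by Lemma~\ref{lem:gauss}(b), we get
\begin{equation}\label{eq:sup}
\EE\sup_{|t|\leq\ell M}|Y(t)|\leq CM^H\sqrt\ell.
\end{equation}
Markov's inequality on dyadic intervals then gives a constant $L$ such that for $\ell\geq1$,
\begin{equation}\label{eq:tail}
\PP\big(|Y(t)|>LM^H|t/M|^\gamma\text{ for some }|t|\geq\ell M\big)\leq\tfrac12\ell^{1/2-\gamma}.
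\end{equation}

Let $Y_n$, $n\in\Z$, be independent copies of $Y$, and put
\begin{equation}\label{eq:B}
B(t)=\sum_{n\in\Z}M^{-nH}Y_n(M^nt).
\end{equation}
By \eqref{eq:sup}, the part with $n>0$ almost surely converges locally uniformly. The part with $n\leq0$ converges locally in $C^1$, since the expected suprema of the derivatives are summable. We have
\[
\sum_{n\in\Z}M^{2n(1-H)}K(M^nt)=\int_0^\infty(r-|t|)^+r^{2H-4}dr=C|t|^{2H-2}.
\]
Integrating twice, we see that \eqref{eq:B} is a positive constant multiple of a fractional Brownian motion of index $H$.

We now define the analogue of the intervals on which a term of the series increases. Let
\[
\varphi(t)=\begin{cases}3L\min(t,t^\gamma)&\text{if }0<t\leq M,\\-LM^H(t/M)^\gamma&\text{if }t>M.\end{cases}
\]
We say that $x$ is \emph{good} for $Y$ if
\begin{equation}\label{eq:good}
\pm\big(Y(x\pm t)-Y(x)\big)\geq\varphi(t)\qquad\text{for both signs and all }t>0.
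\end{equation}
The good points form a closed set. Let $p$ be the probability that a given point is good.

\begin{lem}\label{lem:inf}
If $M^nx$ is good for $Y_n$ for all large $n$, then $B'(x)=+\infty$.
\end{lem}
\begin{proof}
Suppose that this holds for $n\geq n_0$. For small $t>0$, choose $n$ with $1<M^nt\leq M$ and put $z=LM^{-nH}(M^nt)^\gamma$. We estimate the contributions to $\pm(B(x\pm t)-B(x))$. The $n$-th term contributes at least $3z$. The term of index $n+1+i$, where $i\geq0$, contributes at least $-M^{-i(H-\gamma)}z\geq-2^{-i}z$. So the terms of index at least $n$ have a positive sum. A term of index $n_0\leq m<n$ contributes at least $3LM^{m(1-H)}t$, and the terms with $m<n_0$ contribute $O(t)$ in total. Hence the difference quotients tend to $+\infty$.
\end{proof}

In the next proof, the estimate by means of records follows an idea from \cite{AGP} (see also \cite{Mo}), and the change of the barrier follows \cite{AD}.

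\begin{lem}\label{lem:p}
We have $p\geq M^{2H-2-o(1)}$ as $M\to\infty$.
\end{lem}
\begin{proof}
Let $A=\{Y\geq0\text{ on }[0,M]\}$ and $Y^*(s)=\max_{[0,s]}Y$. The function $Y^*$ is locally Lipschitz, and its derivative is at most $|\xi(s)|\one_{Y(s)=Y^*(s)}$ almost everywhere. For $s\geq M$, the equality $Y(s)=Y^*(s)$ implies that $\int_{s-t}^s\xi\geq0$ for $0\leq t\leq M$. Since $\xi(s-\cdot)$ has the same law as $\xi$,
\[
\EE Y^*(kM)-\EE Y^*(M)\leq kM\,\EE\big(|\xi(0)|\one_A\big).
\]
We have $Y^*(kM)\geq Y(kM)^+$. So by \eqref{eq:var} and \eqref{eq:sup}, the left side is at least $M^H$ for a fixed large $k$. By H\"older's inequality, $\EE(|\xi(0)|\one_A)\leq C_\varepsilon\PP(A)^{1-\varepsilon}$ for every $\varepsilon\in(0,1)$. Hence $\PP(A)\geq M^{H-1-o(1)}$.

Let $A'$ be the event that \eqref{eq:good} holds at $x=0$ with $\varphi$ replaced by $\min(\varphi,0)$. The variables $\pm Y(\pm t)$, $t>0$, have non-negative covariances. We apply Lemma~\ref{lem:gauss}(a) to separate the two signs, and the ranges $t\leq M$ and $t>M$. Together with \eqref{eq:tail}, this gives $\PP(A')\geq(\PP(A)/2)^2$.

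Finally, let
\[
\zeta=12L\int\one_{|y|\leq3r}\,r^{\gamma-H-1}\,d\mathcal W(y,r).
\]
Since $\gamma<H$, we have $\Var\zeta\leq C$. The function $m(t)=\EE\xi(t)\zeta$ is non-negative. For $|t|\leq M$, with $\rho=\max(1,|t|/2)$,
\[
m(t)\geq12L\int_\rho^{2\rho}r^{\gamma-2}dr\geq3L\min(1,|t|^{\gamma-1}).
\]
Thus on $A'$ the point $0$ is good for the primitive of $\xi+m$. By Lemma~\ref{lem:gauss}(c) and H\"older's inequality,
\[
\PP(A')\leq\EE\big(e^{\zeta-\Var\zeta/2}\one_{0\text{ is good for }Y}\big)\leq C_\varepsilon p^{1-\varepsilon}
\]
for every $\varepsilon\in(0,1)$, and the lemma follows.
\end{proof}

The last step is the usual second moment argument for products of independent weights (cf. \cite{K}).

\begin{prop}\label{prop:smooth}
If $H>1/2$ and $0<s<2H-1$, then almost surely
\[
\dim_H\{x\in[0,1]:B'(x)=+\infty\}\geq s.
\]
\end{prop}
\begin{proof}
By Lemma~\ref{lem:p}, we can fix $M$ such that $p=M^{-\vartheta}$ with $s+\vartheta<1$. Let $p(x)\leq p$ be the probability that both $0$ and $x$ are good. If $|x|\geq3M$, then the conditions \eqref{eq:good} at $0$ and at $x$, restricted to $t\leq|x|/3$, are independent. By \eqref{eq:tail}, each has probability at most $p+C_M|x|^{1/2-\gamma}$. Hence
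\[
p(x)\leq p^2\big(1+C_M|x|^{1/2-\gamma}\big)\qquad\text{for }|x|\geq3M.
\]
For $0<r\leq1$ there are at most $\log_M(3M/r)$ indices $n\geq1$ with $M^nr<3M$. Therefore, for all $N$,
\begin{equation}\label{eq:two}
\prod_{n=1}^N\frac{p(M^nr)}{p^2}\leq C_Mr^{-\vartheta}.
\end{equation}

Let $\II_N$ be the compact set of $x\in[0,1]$ such that $M^nx$ is good for $Y_n$ for all $1\leq n\leq N$. Let $\mu_N$ be the measure with density $p^{-N}\one_{\II_N}$. Then $\EE\mu_N(\R)=1$, and \eqref{eq:two} gives
\[
\EE\mu_N(\R)^2\leq\EE I_s(\mu_N)\leq C_M.
\]
By the Paley--Zygmund and Markov inequalities, there is a constant $C'_M$ such that the events $\{\mu_N(\R)\geq1/2,\ I_s(\mu_N)\leq C'_M\}$ have probabilities bounded away from $0$. So with positive probability infinitely many of them occur. A weak limit of the corresponding measures is then a non-zero measure on $\bigcap_N\II_N$ with finite $s$-energy, and Lemma~\ref{lem:mass} gives $\dim_H\bigcap_N\II_N\geq s$.

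Let $X$ be the set of $x\in[0,1]$ such that $M^nx$ is good for $Y_n$ for all large $n$. We have shown that $\dim_HX\geq s$ with positive probability. This is a tail event for the independent sequence $Y_1,Y_2,\ldots$, so it has probability $1$. By Lemma~\ref{lem:inf}, $B'=+\infty$ on $X$.
\end{proof}

Propositions~\ref{prop:rough} and~\ref{prop:smooth}, together with \cite{DEK}, prove Theorem~\ref{thm:fbm}.

\end{document}
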